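\documentclass[a4paper,10pt]{amsart}

\usepackage{amssymb,amsmath,amsthm,mathtools}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}

\DeclareMathOperator{\Li}{Li}
\DeclareMathOperator{\Alt}{Alt}
\DeclareMathOperator{\sgn}{sgn}
\newcommand{\GR}{\mathrm{Gr}}
\newcommand{\CA}{\mathcal{A}}
\newcommand{\Sl}{\mathcal{S}}
\newcommand{\Sym}{\mathfrak{S}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\sm}{\smallsetminus}
\newcommand{\modS}{\mathrel{\overset{\mathcal{S}}{=}}}
\renewcommand{\phi}{\varphi}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\title[A telescoping proof for Grassmannian polylogarithms]{A telescoping proof of the
iterated integral formula for Grassmannian polylogarithms}
\author{Claude}
\date{Autonomous unpublished manuscript}

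\begin{document}

\begin{abstract}
We give a short proof of the formula of Charlton, Gangl and Radchenko that writes the
Grassmannian polylogarithm of any weight~$m$ as a skew-symmetrized iterated integral.
A transposition is applied to the symbol of the Grassmannian polylogarithm one tensor
factor at a time, and the resulting telescoping sum is recognized as the symbol of the
integral. The argument shows that it suffices to skew-symmetrize over
$\Sym_{2m-2}\times\Sym_2$, or over $\Sym_{2m-2}$ if the integral starts at infinity.
It also gives the companion formula for the Aomoto polylogarithm.
\end{abstract}
\maketitle

\section{Introduction}
The dilogarithm
\[\Li_2(z)=\sum_{n\ge1}\frac{z^n}{n^2}\,,\qquad |z|<1\,,\]
once corrected by a product of logarithms and evaluated at a cross-ratio, becomes a
skew-symmetric function of four points on a line that satisfies the five-term relation.
Goncharov~\cite{Go-grass} constructed an analogue in each weight~$m$: the Grassmannian
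polylogarithm $\GR_m$, a multivalued skew-symmetric function of $2m$ points in
$\mathbb{P}^{m-1}$ that satisfies two $(2m+1)$-term relations.

Much of the interest in $\GR_m$ comes from Zagier's conjecture~\cite{Za} on the values of
Dedekind zeta functions at integers $m\ge2$, which can be approached through
polylogarithmic cocycles for the Borel classes. Goncharov and Rudenko~\cite{GR} used
$\GR_4$ to settle the case $m=4$. Recently Kupers, Rudenko and Sierra~\cite[\S1.2]{KRS}
showed in all weights that Goncharov's cocycle gives a non-zero multiple of the Borel
regulator. They use Steinberg modules and the cluster Grassmannian polylogarithm of
Matveiakin and Rudenko~\cite{MR}, and work in a Lie coalgebra, hence modulo products.

The link between $\GR_m$ and ordinary iterated integrals is a formula of Charlton, Gangl
and Radchenko~\cite{CGR,CGR-J}, which holds for the full symbol, products included.
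The proof in~\cite[\S6]{CGR} expands the symbol of the integral in Pl\"ucker coordinates.
A six-part lemma and a case distinction single out four families of surviving tensors,
chains of permutations bring these to a common form, and an involution accounts for a
second set of terms; the case $m=2$ is checked separately.
In this note we start from the other side of the formula, and this classification is
not needed.

\smallskip
\noindent\textbf{Notation.}
Throughout, $m\ge2$, and $v_1,\dots,v_{2m}$ are generic vectors in $\CC^m$. We call
$1,\dots,2m$ \emph{labels}, and write $\Delta(i_1,\dots,i_m)=\det(v_{i_1},\dots,v_{i_m})$.
Put
\[\rho_i^{(k,l)}=\frac{\Delta(i,\dots,i+m-2,k)}{\Delta(i,\dots,i+m-2,l)}\,,
\qquad \rho_i=\rho_i^{(2m-1,2m)}\,.\]
For a subgroup $H\subset\Sym_{2m}$ let $\Alt_H=\sum_{\sigma\in H}\sgn(\sigma)\,\sigma$,
where $\sigma$ replaces each $v_i$ by $v_{\sigma(i)}$. We write $\Alt_X$ if $H$ is the group
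$\Sym_X$ of permutations of a set~$X$ of labels, $\Alt_n$ if $X=\{1,\dots,n\}$, and
$\Alt_{n,r}$ if $H=\Sym_{\{1,\dots,n\}}\times\Sym_{\{n+1,\dots,n+r\}}$.
The sign $\modS$ denotes equality of symbols.

\smallskip
\noindent\textbf{Main results.}
\begin{enumerate}
\item[1)] We reprove, uniformly in $m\ge2$, the formula
\[-\binom{2m}{2}\GR_m\;\modS\;(m!)^2\Alt_{2m}I(0;0,\rho_1,\dots,\rho_{m-1};\rho_m)\]
and its variant with base point~$\infty$ (Theorem~\ref{thm:main}). The symbol~$G$ of
$\GR_m$, suitably scaled, changes sign under the transposition $\tau$ of the last two labels,
so $2G=G-\tau G$. Letting $\tau$ act on one tensor factor after another splits this
difference into $m$ terms, and these are the $m$ terms of the skew-symmetrized symbol of the
integral.
\item[2)] The proof yields a sharper statement (Theorem~\ref{thm:sharp}), which we have not
seen elsewhere: the last two labels need not be mixed with the others. The factor
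$\binom{2m}{2}$ above is then just the index of $\Sym_{2m-2}\times\Sym_2$ in $\Sym_{2m}$.
\item[3)] The same two lemmas give the formula of~\cite{CGR} for the Aomoto polylogarithm
(Theorem~\ref{thm:aomoto}).
\end{enumerate}
The depth reductions in weights $4$ and $5$ in~\cite{CGR} are separate results, and are not
considered here.

\smallskip
\noindent\textbf{Attribution.}
Theorems~\ref{thm:main} and~\ref{thm:aomoto} and the coordinates $\rho_i$ are due to
Charlton, Gangl and Radchenko; our comparisons refer to their preprint~\cite{CGR}.
Lemma~\ref{lem:int} is the first step of their proofs, and Lemma~\ref{lem:flag} isolates, for
a single block of labels, the cancellation that they use for the Aomoto polylogarithm
in~\cite[\S7]{CGR}. Both are proved below. Discarding tensors fixed by a transposition
is a device already found in~\cite{Go-grass}. What is new is Proposition~\ref{prop:slot}
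and the telescoping argument built on it. The only results that we quote are Goncharov's
formulas for the symbols of the functions being compared: \eqref{eq:rec}, \eqref{eq:grsym}
and~\eqref{eq:aosym}.

\section{Preliminaries}
\subsection{Symbols of iterated integrals}
We treat the coordinates of the $v_i$ as indeterminates and let $F$ be the field that they
generate. A symbol of weight~$N$ is an element of $(F^\times\otimes\QQ)^{\otimes N}$.
Its entries are written multiplicatively, and their signs play no role. The symbol of
\[I(x_0;x_1,\dots,x_N;x_{N+1})=\int_{x_0<t_1<\dots<t_N<x_{N+1}}
\frac{dt_1}{t_1-x_1}\cdots\frac{dt_N}{t_N-x_N}\]
is given by the recursion~\cite[Theorem~1.2 and \S4.4]{Go-galois}
\begin{equation}\label{eq:rec}
\Sl I(x_0;x_1,\dots,x_N;x_{N+1})=\sum_{k=1}^N
\Sl I(x_0;x_1,\dots,\widehat{x_k},\dots,x_N;x_{N+1})\otimes
\frac{x_{k+1}-x_k}{x_{k-1}-x_k}\,.
\end{equation}
Divergent integrals are regularized as usual: a difference equal to $0$ or $\infty$ is
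replaced by~$1$. Thus the symbol has one term for each order in which $x_1,\dots,x_N$ can be
deleted. Each deletion contributes an entry that depends on the deleted point and its two
current neighbours, and these entries are recorded from right to left.

\subsection{Skew-symmetrization}
Permutations act on a tensor by acting on all its entries. We use two elementary facts.
First, $\Alt_H$ kills any tensor fixed by a transposition in~$H$. Second,
\begin{equation}\label{eq:sub}
\Alt_H\Alt_K=|K|\Alt_H\qquad\text{for }K\subset H\,.
\end{equation}
In particular, two tensors with the same image under $\Alt_K$ have the same image under
$\Alt_H$.

\subsection{Pl\"ucker coordinates}
As an entry of a symbol, $\Delta(i_1,\dots,i_m)$ depends only on the set
$S=\{i_1,\dots,i_m\}$, and we denote it by $\Delta(S)$. These determinants are pairwise
non-proportional irreducible polynomials, so they form a basis of a subspace
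$E\subset F^\times\otimes\QQ$. Let $a=2m-1$ and $b=2m$ be the last two labels, and let
$\tau=(a\;b)$. We set
\begin{align*}
A_k&=\Delta(k,\dots,k+m-2,a)\,,& B_k&=\Delta(k,\dots,k+m-2,b)&&(1\le k\le m)\,,\\
P_k&=\Delta(k,\dots,k+m-1)\,,& Q_k&=\Delta(k+1,\dots,k+m-2,a,b)&&(1\le k\le m-1)\,.
\end{align*}
In $E$, the transposition $\tau$ exchanges $A_k$ with $B_k$ and fixes $P_k$ and $Q_k$.
We have $\rho_k=A_k/B_k$. The three-term Pl\"ucker relation for $v_k,v_{k+m-1},v_a,v_b$
modulo the span of $v_{k+1},\dots,v_{k+m-2}$ gives, up to sign,
\begin{equation}\label{eq:pl}
\rho_{k+1}-\rho_k=\frac{P_kQ_k}{B_kB_{k+1}}\,,\qquad\text{and hence}\qquad
c_k\coloneqq1-\frac{\rho_{k+1}}{\rho_k}=\frac{P_kQ_k}{A_kB_{k+1}}\,.
\end{equation}

\section{Grassmannian and Aomoto polylogarithms}
Write $\Delta_t=\Delta(t,\dots,t+m-1)$. The symbol of $\GR_m=\GR_m(v_1,\dots,v_{2m})$ was
found by Goncharov~\cite[Theorem~4.2]{Go-grass}. In the normalization of~\cite{CGR} it is
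\begin{equation}\label{eq:grsym}
\Sl(\GR_m)=2(-1)^m(m!)^2\Alt_{2m}\big[\Delta_1\otimes\dots\otimes\Delta_m\big]\,.
\end{equation}
The Aomoto polylogarithm $\CA_{m-1}$ is the integral of the logarithmic volume form of one
simplex in $\mathbb{P}^{m-1}$ over a second simplex. Iterating the formula for its coproduct
in~\cite[\S2.1]{Go-grass} gives
\begin{equation}\label{eq:aosym}
\Sl\CA_{m-1}(v_1,\dots,v_m;v_{m+1},\dots,v_{2m})
=(-1)^{m-1}\Alt_{m,m}\big[\Delta_2\otimes\dots\otimes\Delta_m\big]\,.
\end{equation}

Our goal is the following result, stated in~\cite[\S3]{CGR} as a theorem for $z=0$ and as a
remark for $z=\infty$.

\begin{theorem}[Charlton--Gangl--Radchenko]\label{thm:main}
Let $m\ge2$ and $z\in\{0,\infty\}$. Then
\[-\frac{2m-1}{m!\,(m-1)!}\,\GR_m\;\modS\;\Alt_{2m}I(z;0,\rho_1,\dots,\rho_{m-1};\rho_m)\,.\]
\end{theorem}

We prove it in a stronger form.

\begin{theorem}\label{thm:sharp}
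Let $m\ge2$. Then
\begin{align}
\GR_m&\;\modS\;-(m!)^2\Alt_{2m-2,2}I(0;0,\rho_1,\dots,\rho_{m-1};\rho_m)\,,\label{eq:zero}\\
\GR_m&\;\modS\;-2(m!)^2\Alt_{2m-2}I(\infty;0,\rho_1,\dots,\rho_{m-1};\rho_m)\,.\label{eq:inf}
\end{align}
\end{theorem}

To deduce Theorem~\ref{thm:main}, apply $\Alt_{2m}$ to either identity. The left side is
multiplied by $(2m)!$, and by~\eqref{eq:sub} the right side becomes
$-2(2m-2)!\,(m!)^2\Alt_{2m}I(z;0,\rho_1,\dots,\rho_{m-1};\rho_m)$.

\begin{theorem}[Charlton--Gangl--Radchenko]\label{thm:aomoto}
Let $m\ge2$ and
$J=I(0;\rho^{(1,2m)}_{m+1},\rho^{(1,2m)}_{m},\dots,\rho^{(1,2m)}_3;\rho^{(1,2m)}_2)$. Then
\[(-1)^{m-1}\CA_{m-1}(v_1,\dots,v_m;v_{m+1},\dots,v_{2m})
\;\modS\;\Alt_{\{2,\dots,m\}}\Alt_{\{m+1,\dots,2m-1\}}J
\;\modS\;\frac1{m^2}\Alt_{m,m}J\,.\]
\end{theorem}

\section{Proof of Theorems~\ref{thm:main} and~\ref{thm:sharp}}
The permutation that sends $i$ to $2m-i$ for $i<2m$ has sign $(-1)^{m-1}$ and reverses the
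tensor $\Delta_1\otimes\dots\otimes\Delta_m$. So~\eqref{eq:grsym} can be written as
\begin{equation}\label{eq:G}
\Sl(\GR_m)=-2(m!)^2\,G\,,\qquad
G\coloneqq\Alt_{2m}\big[\Delta_m\otimes\dots\otimes\Delta_1\big]\in E^{\otimes m}\,.
\end{equation}
We number the factors of $E^{\otimes m}$ from the right.

\subsection{The symbol of the integral}
\begin{lemma}\label{lem:int}
Put $d_k=c_k$ if $z=0$, and $d_k=\rho_{k+1}-\rho_k$ if $z=\infty$. After applying
$\Alt_{m-1,m-1}$ to both sides, we have
\begin{align}
\Sl I(z;0,\rho_1,\dots,\rho_{m-1};\rho_m)&=\sum_{j=1}^m
d_{m-1}\otimes\dots\otimes d_j\otimes\rho_j\otimes c_{j-1}\otimes\dots\otimes c_1\,,
\label{eq:int1}\\
\Sl I(0;\rho_1,\dots,\rho_{m-1};\rho_m)&=c_{m-1}\otimes\dots\otimes c_1\,.\label{eq:int2}
\end{align}
\end{lemma}
\begin{proof}
The right sides are the terms of~\eqref{eq:rec} in which $\rho_1,\dots,\rho_{m-1}$ are
deleted in this order; in~\eqref{eq:int1}, the index~$j$ records that the inner~$0$ is
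deleted while its right neighbour is~$\rho_j$.

In any other term, let $\rho_k$ be the first of the $\rho$'s to be deleted out of turn. Then
$2\le k\le m-1$, and $\rho_{k-1}$ and $\rho_{k+1}$ are still present at that moment. Hence
$\rho_k$ occurs in just one entry, which by~\eqref{eq:pl} is
\[\frac{\rho_{k+1}-\rho_k}{\rho_{k-1}-\rho_k}
=\frac{Q_kB_{k-1}}{P_{k-1}B_{k+1}}\cdot\frac{P_k}{Q_{k-1}}\,.\]
The first factor is fixed by the transposition $(k-1\;\;k)$, and the second by
$(k+m-2\;\;k+m-1)$. Both transpositions fix every $\rho_l$ with $l\ne k$, and therefore all
the other entries. So the term is a sum of two tensors, each killed by $\Alt_{m-1,m-1}$.
\end{proof}

\subsection{The symbol of the Grassmannian polylogarithm}
The next lemma removes one label from a skew-symmetrization.

\begin{lemma}\label{lem:flag}
Let $X=(x_1,\dots,x_m)$ be an ordered set of labels, with initial segments
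$X_k=\{x_1,\dots,x_k\}$. For $1\le k\le m-1$ let $f_k\in E$ be fixed by all permutations
of~$X$ that preserve~$X_k$. Then
\[\Alt_X\big[f_1\otimes\dots\otimes f_{m-1}\big]=\Alt_{X\sm\{x_m\}}
\Big[\frac{f_1}{(x_1\;x_m)f_1}\otimes\dots\otimes\frac{f_{m-1}}{(x_{m-1}\;x_m)f_{m-1}}\Big]\,.\]
\end{lemma}
\begin{proof}
For $\sigma\in\Sym_X$, the element $\sigma f_k$ depends only on the set $\sigma X_k$. So
expanding the right side amounts to choosing, for each~$k$, either the set $X_k$ or, with a
minus sign, the set $X_k'=X_{k-1}\cup\{x_m\}$. If $X_k'$ is followed by $X_{k+1}$, then every
chosen set contains both or neither of $x_k,x_{k+1}$, and the term is killed. There remain the
choices $X_1,\dots,X_{i-1},X_i',\dots,X_{m-1}'$ for $1\le i\le m$, with sign $(-1)^{m-i}$.
These sets are the initial segments of the ordering
$(x_1,\dots,x_{i-1},x_m,x_i,\dots,x_{m-1})$, whose sign is also $(-1)^{m-i}$. Permuting
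$x_1,\dots,x_{m-1}$ now produces every ordering of~$X$ once, with its sign.
\end{proof}

The identity clearly persists if on both sides the factors are rearranged, or a factor fixed
by $\Sym_X$ is inserted. It can also be applied to two disjoint sets $X$ and $Y$ in
succession, because $\Sym_X$ commutes with $\Sym_Y$.

Expand $G$ in the basis of tensor products of Pl\"ucker coordinates. For $1\le j\le m$ let
$G_j$ be the sum of those terms whose $j$-th factor contains the label~$a$ but not~$b$.

\begin{proposition}\label{prop:slot}
For $1\le j\le m$ we have
\[G_j=\Alt_{2m-2}\big[\tau c_{m-1}\otimes\dots\otimes\tau c_j\otimes A_j\otimes
c_{j-1}\otimes\dots\otimes c_1\big]\,.\]
\end{proposition}
\begin{proof}
In $\Delta_m\otimes\dots\otimes\Delta_1$, replace the labels $2m,1,2,\dots,2m-1$ by
\[1,\dots,j-1,\;b,\;j,\dots,j+m-2,\;a,\;j+m-1,\dots,2m-2\,,\]
respectively. The first list is an odd permutation and the second has $(2m-j)+(m-j)$
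inversions, so this substitution has sign $(-1)^{m-1}$. It gives
\[G=(-1)^{m-1}\Alt_{2m}w\,,\qquad
w=A_m\otimes\dots\otimes A_{j+1}\otimes A_j\otimes B_j\otimes\dots\otimes B_2\,.\]
Divide the labels into the ordered sets
\[X=(j,\dots,j+m-2,\,a)\,,\qquad Y=(j+m-1,\dots,2m-2,\,1,\dots,j-1,\,b)\,.\]
The $j$-th factor of $w$ is $A_j=\Delta(X)$, so $\sigma w$ contributes to $G_j$ exactly when
$a\in\sigma X$ and $b\in\sigma Y$. These $\sigma$ are the products $\alpha\beta$ with
$\alpha\in\Sym_{2m-2}$ and $\beta\in\Sym_X\times\Sym_Y$, and each arises in $(m-1)!^2$ ways.
Hence
\begin{equation}\label{eq:Gj}
G_j=\frac{(-1)^{m-1}}{(m-1)!^2}\Alt_{2m-2}\Alt_X\Alt_Yw\,.
\end{equation}

Put $k'=k+m-1$. Let $X_{\le i}$ be the initial segment of $X$ that ends with the label~$i$,
let $X_{>i}$ be the rest of~$X$, and similarly for~$Y$. The other factors of $w$ are
\[A_{k+1}=\Delta(X_{>k}\cup Y_{\le k'})\quad(j\le k<m)\,,\qquad
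B_{k+1}=\Delta(X_{\le k'}\cup Y_{>k})\quad(1\le k<j)\,.\]
The initial segments of $X$ and $Y$ involved have length $k-j+1$ in the first case and
$k+m-j$ in the second, so each length $1,\dots,m-1$ occurs once. We may therefore apply
Lemma~\ref{lem:flag} to $X$ and then to~$Y$. It leaves $A_j$ alone. On $B_{k+1}$ it uses
the transpositions $(k'\;a)$ and $(k\;b)$, and replaces this factor by
\[\frac{B_{k+1}\cdot(k'\;a)(k\;b)B_{k+1}}{(k'\;a)B_{k+1}\cdot(k\;b)B_{k+1}}
=\frac{B_{k+1}A_k}{Q_kP_k}=c_k^{-1}\,.\]
On $A_{k+1}$ the roles of $a$ and $b$ are exchanged, and the result is $\tau c_k^{-1}$.
The $m-1$ inverses cancel the sign in~\eqref{eq:Gj}. By~\eqref{eq:sub}, absorbing
$\Alt_{X\sm\{a\}}\Alt_{Y\sm\{b\}}$ into $\Alt_{2m-2}$ cancels the denominator.
\end{proof}

\subsection{Telescoping}
For a linear map $\theta\colon E\to E$ let $1-\theta$ be the map $f\mapsto f/\theta f$.
On $E^{\otimes m}$ we have
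\begin{equation}\label{eq:tel}
1-\theta^{\otimes m}=\sum_{j=1}^mD_j\,,\qquad
D_j=\theta^{\otimes(m-j)}\otimes(1-\theta)\otimes1^{\otimes(j-1)}\,.
\end{equation}

\begin{proof}[Proof of~\eqref{eq:zero}]
Take $\theta=\tau$. Then $\theta^{\otimes m}G=-G$, and $D_j$ commutes with $\tau$ and with
$\Sym_{2m-2}$. The operator $D_j$ kills the terms of $G$ whose $j$-th factor contains both or
neither of $a,b$, and the remaining terms add up to $G_j-\tau G_j$. As $A_j/\tau A_j=\rho_j$,
Proposition~\ref{prop:slot} gives
\[2G=\sum_{j=1}^m\big(D_jG_j-\tau D_jG_j\big)
=\Alt_{2m-2,2}\sum_{j=1}^m
c_{m-1}\otimes\dots\otimes c_j\otimes\rho_j\otimes c_{j-1}\otimes\dots\otimes c_1\,.\]
By Lemma~\ref{lem:int} the right side is
$\Alt_{2m-2,2}\Sl I(0;0,\rho_1,\dots,\rho_{m-1};\rho_m)$. In view of~\eqref{eq:G}, this
is~\eqref{eq:zero}.
\end{proof}

\begin{proof}[Proof of~\eqref{eq:inf}]
Take for $\theta$ the linear map $\phi$ that replaces $a$ by $b$ in each $\Delta(S)$ with
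$a\in S$, $b\notin S$, and fixes all other $\Delta(S)$. It commutes with $\Sym_{2m-2}$, and
$D_jG=D_jG_j$. Since $\phi\tau=\phi$ and $\tau G=-G$, we have $\phi^{\otimes m}G=0$. Moreover,
$A_j/\phi A_j=\rho_j$, and $\phi\tau c_k=\rho_{k+1}-\rho_k=d_k$ by~\eqref{eq:pl}. Therefore
\[G=\sum_{j=1}^mD_jG_j=\Alt_{2m-2}\sum_{j=1}^m
d_{m-1}\otimes\dots\otimes d_j\otimes\rho_j\otimes c_{j-1}\otimes\dots\otimes c_1\,,\]
which by Lemma~\ref{lem:int} is
$\Alt_{2m-2}\Sl I(\infty;0,\rho_1,\dots,\rho_{m-1};\rho_m)$.
\end{proof}

This proves Theorem~\ref{thm:sharp}, and with it Theorem~\ref{thm:main}.

\begin{remark}
For $m=2$ and $x=\rho_2/\rho_1$ the last display reads
\[\Alt_4\big[\Delta(2,3)\otimes\Delta(1,2)\big]
=\Alt_2\big[(\rho_2-\rho_1)\otimes\rho_1+\rho_2\otimes(1-x)\big]
=x\otimes(1-x)-(1-x)\otimes x\,,\]
the familiar formula for twice the symbol of the Rogers dilogarithm of a cross-ratio.
\end{remark}

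\section{Proof of Theorem~\ref{thm:aomoto}}
Let $X=(m,m+1,\dots,2m-2,a)$ and $Y=(m-1,m-2,\dots,1,b)$. In the notation used above,
$P_k=\Delta(X_{\le k'}\cup Y_{\le k})$. Lemma~\ref{lem:flag}, applied to $X$ and $Y$,
replaces $P_k$ by $P_kQ_k/(A_kB_{k+1})=c_k$. Together with~\eqref{eq:int2} this gives
\[\Alt_X\Alt_Y\big[P_{m-1}\otimes\dots\otimes P_1\big]
=\Alt_{m-1,m-1}\Sl I(0;\rho_1,\dots,\rho_{m-1};\rho_m)\,.\]
Now rename the labels by $a\mapsto1$, $b\mapsto2m$, and $i\mapsto2m-i$ for $i\le2m-2$. Then
$X$ and $Y$ become $\{1,\dots,m\}$ and $\{m+1,\dots,2m\}$, while $P_k$ becomes
$\Delta_{m+1-k}$ and $\rho_k$ becomes $\rho^{(1,2m)}_{m+2-k}$. By~\eqref{eq:aosym} we obtain
the first equality of the theorem. The second follows on applying $\Alt_{m,m}$ to the first
and using~\eqref{eq:sub}.\qed

\end{document}
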